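# Algebraic Brieskorn Modules for Arbitrary Singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dimca and Saito described the algebraic Brieskorn module of a polynomial with isolated singularities by means of the local Brieskorn lattices and the vanishing cycles at infinity. We remove the hypothesis on the singularities. A class in the Gauss–Manin system is represented by a polynomial form of top degree if and only if it is represented by a holomorphic one near each connected component of the critical locus, and the poles still come from the vanishing cycles at infinity. We also obtain the cohomology of every fiber from regular holonomic modules, and determine the Brieskorn modules of all degrees up to a summand of bounded torsion. The holomorphic criterion fails in lower degrees. The determinant of periods is topological in two variables, but not in three.

## Introduction

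Let $f:X=\mathbb A^n\to S=\mathbb A^1$ be a nonconstant polynomial, $n\ge2$. Put $X_c=f^{-1}(c)$ and $\Omega^p=\Gamma(X,\Omega^p_X)$. The algebraic Gauss–Manin system and Brieskorn module of $f$ are
$$G_f=\Omega^n[\partial_t]/(d-\partial_t\,df\wedge)\Omega^{n-1}[\partial_t],\qquad G_f^{(0)}=\Omega^n/df\wedge d\Omega^{n-2}.$$
Let $\overline G{}_f^{(0)}$ be the image of $G_f^{(0)}$ in $G_f$.

When $\operatorname{Sing}f$ is finite, $G_f^{(0)}=\overline G{}_f^{(0)}$. In this case Dimca and Saito [6] proved that this submodule is cut out by the local analytic Brieskorn lattices, and that its poles correspond to the vanishing cycles at infinity. They also recovered the cohomology of each fiber from the kernel of the restriction to the critical points. We prove these theorems for every $f$.

The proofs in [6] rest on the exactness of the Koszul complex of $df$ below the top degree. If $\dim\operatorname{Sing}f>0$, this fails, $G_f^{(0)}\to G_f$ is not injective (3.3), and the Gauss–Manin systems of the germs of $f$ no longer suffice (3.6).

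For germs with non-isolated singularities, Barlet and Saito [1], refining work of Hamm, showed that the Brieskorn modules are finite modulo torsion, and that the torsion is *bounded*, that is, killed by a power of $t$. Sabbah [15] and Sabbah and Saito [16] computed the formal twisted de Rham cohomology of any $f$, which sees only the vanishing cycles inside $X$. Their results on the filtration $V$ are an essential input here. For earlier work relating the torsion of relative de Rham cohomology to the topology of the fibers, see Bonnet and Dimca [2].

We replace the critical points by the connected components $Z$ of $\operatorname{Sing}f$, which need not be compact. Let $G_Z^j$ be the hypercohomology on $Z$ of the reduced analytic Gauss–Manin complex. Let $G^j_c$ be the analytic stalk at $c$ of the algebraic Gauss–Manin system attached to the $j$-th cohomology of the fibers. The mapping cone of the restriction defines modules $L^j_c$ with a long exact sequence
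$$\to L_c^j\to G_c^j\to\bigoplus_{Z\subset X_c}G_Z^j\to L_c^{j+1}\to .$$
See (1.1) and (1.5) for the definitions.

**0.1. Theorem.** *For any $f$ and $c$, the $L_c^j$ are regular holonomic, and there are natural exact sequences*
$$0\to\operatorname{Coker}(t-c\,|\,L_c^j)\to H^j(X_c,\mathbb C)\to\operatorname{Ker}(t-c\,|\,L_c^{j+1})\to0 .$$

Put $G_Z=G_Z^{n-1}$. Let $G_Z^{(0)}\subset G_Z$ consist of the classes of holomorphic $n$-forms defined near $Z$. Our main result is the following theorem, with its refinement (0.3).

**0.2. Theorem.** *For any $f$,*
$$\overline G{}_f^{(0)}=\operatorname{Ker}\Bigl(G_f\to\bigoplus_Z G_Z/G_Z^{(0)}\Bigr).$$

For $c'\ne c$ near $c$ we have the base change morphisms for nearby and vanishing cycles
$$\rho^j:H^j(X_{c'},\mathbb C)\to H^j(X_c,\psi_{f-c}\mathbb C),\qquad \sigma^j:H^j(\varphi_{t-c}\mathbf Rf_*\mathbb C)\to H^j(X_c,\varphi_{f-c}\mathbb C).$$
Let $E_c$ and $E'_c$ be the source and the kernel of $\sigma^{n-1}$, and put $E_Z=H^{n-1}(Z,\varphi_{f-c}\mathbb C)$. We call $E'_c$ the space of vanishing cycles at infinity.

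The superscript ${>}0$ denotes the Deligne lattice whose residues have eigenvalues in $(-1,0]$, and $\overline G{}_f^{(0),>0}=\overline G{}_f^{(0)}\cap G_f^{>0}$. The module $P(E)$, defined in (1.2), is isomorphic to $E\otimes\mathbb C[t,(t-c)^{-1}]/\mathbb C[t]$.

**0.3. Theorem.** *For any $f$, the following commutative diagram has short exact rows and columns:*
$$\begin{array}{ccccc}
\overline G{}_f^{(0),>0}&\hookrightarrow&G_f^{>0}&\twoheadrightarrow&\bigoplus_Z G_Z^{>0}/G_Z^{(0)}\\
\downarrow&&\downarrow&&\downarrow\\
\overline G{}_f^{(0)}&\hookrightarrow&G_f&\twoheadrightarrow&\bigoplus_Z G_Z/G_Z^{(0)}\\
\downarrow&&\downarrow&&\downarrow\\
\bigoplus_cP(E'_c)&\hookrightarrow&\bigoplus_cP(E_c)&\twoheadrightarrow&\bigoplus_ZP(E_Z)
\end{array}$$

If $\operatorname{Sing}f$ is finite, (0.1–3) reduce to Theorems 2.4, 0.3 and 0.5 of [6], the first of which contains Theorem 0.1 of that paper. By the left column, $\overline G{}_f^{(0)}$ is finite over $\mathbb C[t]$ exactly when all $E'_c$ vanish. Compare [14] and [6, 3.3].

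The next theorem treats all degrees, and also the kernel of $G_f^{(0)}\to G_f$. Let $B_c^j$ be the cohomology, at the $(j+1)$-forms, of the complex $(\operatorname{Ker}df\wedge,d)\subset(\Omega^\bullet,d)$, tensored with $R=\mathbb C\{t-c\}$. Let $K$ be the fraction field of $R$.

**0.4. Theorem.** *For any $f$, $c$ and $j$ there are isomorphisms*
$$B_c^j\simeq R^{\oplus a}\oplus K^{\oplus b}\oplus(K/R)^{\oplus e}\oplus T,\qquad \operatorname{Ker}(B_c^j\to G_c^j)\simeq(K/R)^{\oplus e'}\oplus T',$$
*where $T$ and $T'$ are killed by a power of $t-c$, and*
$$a=\operatorname{rank}\rho^j,\quad b=\dim\operatorname{Ker}\rho^j,\quad e=\dim\operatorname{Coker}\rho^{j-1},\quad e'=\dim\operatorname{Coker}\sigma^{j-1}.$$
*For $j=n-1$ the same holds with $R\otimes G_f^{(0)}$ in place of $B_c^j$.*

We do not determine $T$ and $T'$. In contrast with the local case [1], the kernel can be unbounded: $e'=1$ for $f=x^2+x^3y$.

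Put $\iota_c=\sum_{Z\subset X_c}\dim G_Z^{>0}/G_Z^{(0)}$, and let $\varepsilon_c$ be the dimension of the nonunipotent monodromy part of $E_c$. Let $\{\omega_i\}$ be forms giving a basis of the free module $\overline G{}_f^{(0),>0}$. Let $\{\gamma_k(t)\}$ be a horizontal basis of $H_{n-1}(X_t,\mathbb Z)/\text{torsion}$ for general $t$.

**0.5. Corollary.** *For any $f$,*
$$\det\Bigl(\int_{\gamma_k(t)}\omega_i/df\Bigr)^2=\mathrm{const}\cdot\prod_c(t-c)^{2\iota_c-\varepsilon_c}.$$
*If $n=2$, then $\iota_c=\sum_x(\delta_x-n_x+1)$. Here $x$ runs over the singular points of the reduced curve $(X_c)_{\rm red}$, with delta invariant $\delta_x$ and $n_x$ branches.*

It is natural to ask whether (0.2) holds in every degree, and whether $\iota_c$ is topological for every $n$, as it is for isolated singularities [6, 0.6]. Both answers are negative, by (3.7) and (3.6) respectively. However, (0.2) does hold in every degree if holomorphic forms are replaced by algebraic forms on the infinitesimal neighborhoods of the fiber (2.4).

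Section 1 compares the algebraic Gauss–Manin system with the analytic one along a fiber, and proves (0.1). Section 2 proves (0.4). Both apply to any nonconstant morphism from a smooth variety to a smooth curve. In Section 3 we assume both varieties affine, prove (0.2), (0.3) and (0.5), and give the examples.

*Convention.* Varieties are over $\mathbb C$. Cohomology of constructible or analytic sheaves is taken in the classical topology. Restriction of such a sheaf to a closed subset means the sheaf-theoretic restriction.

## 1. Gauss–Manin systems along a fiber

**1.1.** Let $f:X\to S$ be a nonconstant morphism of smooth connected varieties, with $\dim S=1$ and $n=\dim X\ge2$. Fix $s\in S$. After shrinking $S$, we assume that $S$ is affine, that $f$ is smooth outside $X_s$, and that $S$ has a function $t$ with $dt$ nowhere zero and $t^{-1}(0)=\{s\}$. We write $f$ also for $t\circ f$. Put
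$$R=\mathbb C\{t\},\qquad K=R[t^{-1}],\qquad D=R\langle\partial_t\rangle .$$

Let $\mathcal M=\mathcal O_X[\partial_t]$ be the direct image of $\mathcal O_X$ by the graph embedding. The action of $t$ commutes with $\mathcal D_X$, and $t(g\partial_t^k)=fg\partial_t^k-kg\partial_t^{k-1}$. Let $\mathcal K$ be the complex
$$\mathcal K^j=\Omega_X^{j+1}\otimes\mathcal M,\qquad\text{with differential } d-\partial_t\,df\wedge .$$
Then $\mathbf R^jf_*\mathcal K=\mathcal H^{j+1-n}f_+\mathcal O_X$ is regular holonomic [3]. Our index differs from that of [6] by $n-1$.

For $\mathcal F=\mathcal K$, and for the subquotients of $\mathcal K$ used below, there is a restriction morphism
$$\Gamma_{\rm alg}(\mathcal F):=R\otimes_{\Gamma(S,\mathcal O_S)}\mathbf R\Gamma(X,\mathcal F)\longrightarrow\Gamma_{\rm loc}(\mathcal F):=\mathbf R\Gamma(X_s,\mathcal F^{\rm an}|_{X_s}).$$
For $\mathcal F=\mathcal K$ it induces on cohomology $D$-linear maps, which we denote by
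$$r:G^j\to G^j_{\rm loc}.$$

Let $\mathcal T=(\mathbb C\{f\}\oplus\mathbb C\{f\}df)[\partial_t]\subset\mathcal K^{\rm an}|_{X_s}$. This subcomplex of $D$-modules is quasi-isomorphic to the constant sheaf $R\,df$ in degree $0$. By the relative Poincaré lemma, $\mathcal K^{\rm an}/\mathcal T$ is acyclic outside $\operatorname{Sing}f$. For a connected component $Z$ of $\operatorname{Sing}f$, define
$$G_Z^j=H^j(Z,\mathcal K^{\rm an}/\mathcal T).$$
We get a long exact sequence of $D$-modules
$$\to H^j(X_s,\mathbb C)\otimes R\to G^j_{\rm loc}\to\bigoplus_ZG_Z^j\to H^{j+1}(X_s,\mathbb C)\otimes R\to .\tag{1.1.1}$$

**1.2.** Let $V$ be the filtration of Kashiwara [11] and Malgrange [13], indexed by $\mathbb Q$ so that $\partial_tt-\alpha$ is nilpotent on $\operatorname{Gr}_V^\alpha$. We use the following known facts.

(a) On regular holonomic $D$-modules $G$ with quasi-unipotent monodromy, the functors $V^\alpha$ are exact. So are
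$$\psi G=\bigoplus_{0<\alpha\le1}\operatorname{Gr}_V^\alpha G,\qquad \varphi G=\bigoplus_{-1<\alpha\le0}\operatorname{Gr}_V^\alpha G.$$
The module $G^{>0}=V^{>0}G$ is the Deligne lattice. It is $R$-free of rank $\dim\psi G$, and $t^kG^{>0}=V^{>k}G$. The quotient $G/G^{>0}=\varphi G\otimes\mathbb C[\partial_t]$ depends only on $\varphi G$ with its monodromy. As in [6, 3.1], we denote it by $P(\varphi G)$. As an $R$-module it is isomorphic to $\varphi G\otimes K/R$.

(b) The $\mathcal D_X$-module $V^{>0}\mathcal M$ is coherent and contains $\mathcal O_X$. These follow from the coherence of $\mathcal D_X[s]f^s$ and the negativity of the roots of the $b$-function [10]. The map $t^k:V^{>0}\mathcal M\to V^{>k}\mathcal M$ is bijective. The $\operatorname{Gr}_V^\alpha\mathcal M$ are regular holonomic $\mathcal D_X$-modules supported on $X_s$.

(c) The $D$-modules $G^j_{\rm loc}$ are regular holonomic, and $H^j\Gamma_{\rm loc}(V^\alpha\mathcal K)\to G^j_{\rm loc}$ is injective with image $V^\alpha G^j_{\rm loc}$. The same holds for the stalks of the cohomology sheaves. See [16, Prop. 3 and (1.3.3)] and [15, §3]. (The statement for an integrally indexed filtration gives the rational one by decomposing its graded pieces into generalized eigenspaces of $\partial_tt$.)

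(d) The algebraic and analytic de Rham cohomologies of a regular holonomic $\mathcal D_X$-module coincide [3].

**1.3.** We have the usual identifications
$$\psi G^j=H^j(X_{s'},\mathbb C),\qquad \varphi G^j=H^j(\varphi_t\mathbf Rf_*\mathbb C),$$
and, by (1.2)(c),
$$\psi G^j_{\rm loc}=H^j(X_s,\psi_f\mathbb C),\qquad \varphi G^j_{\rm loc}=H^j(X_s,\varphi_f\mathbb C).$$
By (1.1.1), $\varphi G^j_Z=H^j(Z,\varphi_f\mathbb C)$.

Under these identifications, $\psi r=\rho^j$ and $\varphi r=\sigma^j$. Indeed, put $\mathcal N=\sum_{\alpha\in\mathbb Q}K[\log t]t^\alpha$. Then $\psi$ is computed by $\operatorname{Cone}(\partial_t\,|\,{-}\otimes_R\mathcal N)[-1]$, and $\varphi$ by the cone of the natural map from $\operatorname{Cone}(\partial_t)[-1]$ to this complex. Applied to $\mathcal K$, the first construction gives the de Rham complex of $X$ with coefficients in $\mathcal N$. The identifications come from viewing its sections as multivalued holomorphic forms outside $X_s$ [4], and this commutes with restriction.

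Now put
$$\mathcal V=V^{>0}\mathcal K,\qquad W^j=H^j\Gamma_{\rm alg}(\mathcal V),\qquad \mathbf M=\operatorname{Cone}\bigl(\Gamma_{\rm alg}(\mathcal K)\to\Gamma_{\rm loc}(\mathcal K)\bigr)[-1],$$
and $M^j=H^j\mathbf M$.

**1.4. Proposition.** *Restriction gives isomorphisms*
$$H^j(X,\mathcal K/\mathcal V)=G^j_{\rm loc}/G^{j,>0}_{\rm loc},\qquad H^j(X,\mathcal V/t^k\mathcal V)=G^{j,>0}_{\rm loc}/t^kG^{j,>0}_{\rm loc}.\tag{1.4.1}$$
*The $M^j$ are finite-dimensional vector spaces over $K$, and there is a long exact sequence*
$$\to M^j\to W^j\to G^{j,>0}_{\rm loc}\to M^{j+1}\to .\tag{1.4.2}$$

*Proof.* Tensoring with $R$ does not change a $t$-power torsion module. So by (1.2)(b) and (d), $\Gamma_{\rm alg}\to\Gamma_{\rm loc}$ is an isomorphism on $\mathcal V/t^k\mathcal V$, and on $V^\alpha\mathcal K/\mathcal V$ for $\alpha\le0$.

Let $\alpha\to-\infty$. Cohomology commutes with this limit on the algebraic side because $X$ is noetherian, and on the analytic side by (1.2)(c). Hence $\Gamma_{\rm alg}\to\Gamma_{\rm loc}$ is an isomorphism on $\mathcal K/\mathcal V$. Together with (1.2)(c), this gives (1.4.1). It also gives
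$$\mathbf M\simeq\operatorname{Cone}\bigl(\Gamma_{\rm alg}(\mathcal V)\to\Gamma_{\rm loc}(\mathcal V)\bigr)[-1],$$
and hence (1.4.2).

Since $t$ is injective on $\mathcal V$, the isomorphism for $\mathcal V/t\mathcal V$ shows that $t$ is bijective on $M^j$. Finally $M^j$ is holonomic, so it has finite dimension over $K$. ∎

**1.5. Theorem.** *Let*
$$\mathbf L=\operatorname{Cone}\Bigl(\Gamma_{\rm alg}(\mathcal K)\to\bigoplus_Z\mathbf R\Gamma(Z,\mathcal K^{\rm an}/\mathcal T)\Bigr)[-1],\qquad L^j=H^j\mathbf L.$$
*Then the $L^j$ are regular holonomic, and $\operatorname{Cone}(t\,|\,\mathbf L)\simeq\mathbf R\Gamma(X_s,\mathbb C)$. In particular, (0.1) holds.*

*Proof.* The direct sum equals $\mathbf R\Gamma(X_s,\mathcal K^{\rm an}/\mathcal T)$. So the octahedral axiom gives a distinguished triangle
$$\mathbf M\to\mathbf L\to\mathbf R\Gamma(X_s,\mathcal T)\to .$$
Its outer terms have regular holonomic cohomology. The cone of $t$ is zero on $\mathbf M$ by (1.4), and is $\mathbb C_{X_s}$ on $\mathcal T$. ∎

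## 2. Brieskorn modules in all degrees

**2.1.** Keep the notation of (1.1). Define a subcomplex $\mathcal A\subset\mathcal K$ by
$$\mathcal A^j=\operatorname{Ker}(df\wedge:\Omega_X^{j+1}\to\Omega_X^{j+2}).$$
Its differential is $d$, and $t$ acts on it as $f$. By (1.2)(b), $\mathcal A\subset\mathcal V$. Put
$$\mathcal Q=\mathcal V/\mathcal A,\qquad B^j=H^j\Gamma_{\rm alg}(\mathcal A),\qquad \overline B{}^j=\operatorname{Im}(B^j\to G^j).$$

Let $\Lambda^j\subset G^{j,>0}_{\rm loc}$ be the $R$-submodule of elements whose class modulo $t^k$ lies, for every $k$, in the image of
$$H^j(X,\mathcal A/t^k\mathcal A)\to H^j(X,\mathcal V/t^k\mathcal V)=G^{j,>0}_{\rm loc}/t^kG^{j,>0}_{\rm loc}.$$
It is defined by algebraic forms on the infinitesimal neighborhoods of $X_s$. Its holomorphic counterpart is
$$\Lambda^j_{\rm an}=\operatorname{Im}\bigl(H^j\Gamma_{\rm loc}(\mathcal A)\to G^{j,>0}_{\rm loc}\bigr).$$

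The next lemma is a global algebraic analogue of the boundedness in [1, Thm. 1].

**2.2. Lemma.** *There is an integer $N$ such that $t^NH^j(X,\mathcal Q)=0$ for all $j$.*

*Proof.* Let $F$ be the filtration of $\mathcal M$ by the degree in $\partial_t$, and put $\mathcal M'=V^{>0}\mathcal M$. Choose $q\ge0$ such that $\mathcal M'\cap F_q\mathcal M$ generates $\mathcal M'$ over $\mathcal D_X$. Define
$$F_p\mathcal M'=\mathcal M'\cap F_p\mathcal M\quad(p\le q),\qquad F_p\mathcal M'=F_{p-q}\mathcal D_X\cdot F_q\mathcal M'\quad(p\ge q).$$
This is a good filtration. It agrees with $F$ outside $X_s$, because $f$ is smooth there. We have $(t-f)F_p\mathcal M'\subset F_{p-1}\mathcal M'$. For $p>q$ this holds because $t$ commutes with $\mathcal D_X$ and the commutator with $f$ lowers the order.

Put $F_p\mathcal V^j=\Omega_X^{j+1}\otimes F_{p+j+1}\mathcal M'$, and give $\mathcal Q$ the quotient filtration. Each $\operatorname{Gr}_p^F\mathcal Q$ is an $\mathcal O_X$-linear complex of coherent sheaves on which $t$ acts as $f$. It is zero for $p<-n$. For $p\gg0$ it is acyclic, being a graded piece of the Koszul complex of the finitely generated $\operatorname{Gr}^F\mathcal D_X$-module $\operatorname{Gr}^F\mathcal M'$.

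Outside $X_s$, the complex $\operatorname{Gr}_p^F\mathcal Q$ is $(\Omega_X^{\ge-p},df\wedge)$ divided by the kernel of its first differential, and this is acyclic. So its cohomology sheaves are killed by a power of $f$. Only finitely many $p$ contribute, and the lemma follows from the hypercohomology spectral sequence. ∎

**2.3. Lemma.** *Let $u:B\to W$ be a morphism of $R$-modules whose kernel and cokernel are killed by $t^N$. Assume $W=R^{\oplus a}\oplus I$ with $I=K^{\oplus b}\oplus(K/R)^{\oplus e}$. Then $B\simeq W\oplus T$ with $t^{2N}T=0$.*

*Proof.* Define $v:W\to B$ by $v(w)=t^Nx$, where $u(x)=t^Nw$. Then $uv$ and $vu$ are multiplication by $t^{2N}$. So $v(I)$ is a quotient of $I$ by a submodule of finite length, and is isomorphic to $I$. Being divisible, it is a direct summand of $B$.

The induced map $B/v(I)\to W/I$ has free image of rank $a$. Its kernel is killed by $t^{2N}$, since $u(x)\in I$ implies $t^{2N}x\in v(I)$. ∎

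**2.4. Theorem.** *For any $f$ as in (1.1) and any $j$, the module $\Lambda^j$ has finite codimension in $G^{j,>0}_{\rm loc}$, and*
$$\overline B{}^j=r^{-1}(\Lambda^j),\tag{2.4.1}$$
$$\overline B{}^j/(\overline B{}^j\cap G^{j,>0})=P(\operatorname{Ker}\sigma^j).\tag{2.4.2}$$
*Moreover, $B^j$ and $\operatorname{Ker}(B^j\to G^j)$ decompose as in (0.4).*

*Proof.* Take $N$ as in (2.2), and put $\mathcal Q_k=\operatorname{Cone}(t^k\,|\,\mathcal Q)$. Since $t$ is injective on $\mathcal A$ and $\mathcal V$, we have an exact sequence
$$H^j(X,\mathcal A/t^k\mathcal A)\to H^j(X,\mathcal V/t^k\mathcal V)\to H^j(X,\mathcal Q_k).\tag{2.4.3}$$
The last term is killed by $t^{2N}$ for every $k$. Hence $\Lambda^j\supset t^{2N}G^{j,>0}_{\rm loc}$.

Clearly $r(\overline B{}^j)\subset\Lambda^j$. Conversely, let $g\in G^j$ satisfy $r(g)\in\Lambda^j$. By (1.4.1), $g$ maps to zero in $H^j(X,\mathcal K/\mathcal V)$, so it lifts to some $w\in W^j$. The image of $w$ in $H^j(X,\mathcal V/t^N\mathcal V)$ is the class of $r(g)$. By (2.4.3), $w$ therefore vanishes in $H^j(X,\mathcal Q_N)$. This means that its image in $H^j(X,\mathcal Q)$ is divisible by $t^N$, hence zero. So $w$ comes from $B^j$, which proves (2.4.1).

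By (2.4.1) and the exactness of $V^{>0}$,
$$\operatorname{Ker}r\subset\overline B{}^j\subset r^{-1}(G^{j,>0}_{\rm loc})=\operatorname{Ker}r+G^{j,>0}.$$
So the left side of (2.4.2) is $\operatorname{Ker}r/(\operatorname{Ker}r)^{>0}=P(\operatorname{Ker}\sigma^j)$.

Next consider (1.4.2). After inverting $t$, it becomes the long exact sequence of $r$. By (1.3), we conclude that

- the image of $W^j$ in $G^{j,>0}_{\rm loc}$ is free of rank $a$;
- $\dim_KM^j=b+e$;
- the image of $G^{j-1,>0}_{\rm loc}$ in $M^j$ is free of rank $e$.

Thus $W^j\simeq R^{\oplus a}\oplus K^{\oplus b}\oplus(K/R)^{\oplus e}$. By (1.4.1) we also have
$$\operatorname{Ker}(W^j\to G^j)=\operatorname{Coker}\bigl(G^{j-1}\to G^{j-1}_{\rm loc}/G^{j-1,>0}_{\rm loc}\bigr)=P(\operatorname{Coker}\sigma^{j-1}).$$
By (2.2), the kernel and cokernel of $B^j\to W^j$ are killed by $t^N$. The same then holds for $\operatorname{Ker}(B^j\to G^j)\to\operatorname{Ker}(W^j\to G^j)$. Now apply (2.3) to these two maps. ∎

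**2.5.** *Remark.* If $X$ is affine, the kernel of the surjection $R\otimes G_f^{(0)}\to B^{n-1}$ is the image under $d$ of $\Gamma(X,\mathcal A^{n-2}/df\wedge\Omega_X^{n-2})$. This sheaf is coherent and supported on $X_s$, so the kernel is killed by a power of $t$. Hence the last step of the proof applies to $R\otimes G_f^{(0)}$ as well. This completes the proof of (0.4).

## 3. Holomorphic forms and periods

**3.1. Proposition.** *In the situation of (1.1), assume $X$ affine. Then $r:G^{n-1}\to G^{n-1}_{\rm loc}$ is surjective, and*
$$r(\overline B{}^{n-1})=\Lambda^{n-1}=\Lambda^{n-1}_{\rm an}.$$

*Proof.* The complex $\mathcal V$ has quasi-coherent terms and vanishes in degrees $\ge n$, so $W^n=0$. By (1.4.2), the $K$-vector space $M^n$ is then finite over $R$, hence zero. Thus $r$ is surjective, and (2.4.1) gives
$$\Lambda^{n-1}=r(\overline B{}^{n-1})\subset\Lambda^{n-1}_{\rm an}.$$

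For the opposite inclusion, fix $k$ and put
$$U=G^{n-1,>0}_{\rm loc}/t^kG^{n-1,>0}_{\rm loc}=H^{n-1}\bigl(X^{\rm an},(\mathcal V/t^k\mathcal V)^{\rm an}\bigr).$$
The map $H^{n-1}\Gamma_{\rm loc}(\mathcal A)\to U$ factors through $H^{n-1}(X^{\rm an},(\mathcal A/t^k\mathcal A)^{\rm an})$. By Cartan's Theorem B, this group is a quotient of $\Gamma(X^{\rm an},\Omega^n)$. So it suffices to show that
$$\lambda:\Gamma(X^{\rm an},\Omega^n)\to U$$
has the same image as its restriction to algebraic forms.

Give $\mathcal V/t^k\mathcal V$ the quotient of the filtration $F$ of (2.2). Its graded pieces are $\mathcal O_X$-linear complexes, acyclic for $p\gg0$. So for $p\gg0$, the space $U$ is computed by the global sections of $F_p(\mathcal V/t^k\mathcal V)^{\rm an}$. The terms of this complex are coherent, and its differentials are differential operators. Thus $U$ is the cokernel of a continuous map of Fréchet spaces.

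Since $U$ is finite-dimensional, this map has closed image. So $\lambda$ is continuous for the Hausdorff topology of $U$. Algebraic forms are dense in $\Gamma(X^{\rm an},\Omega^n)$, as one sees by extending forms to an ambient affine space and truncating Taylor series. Their image is a dense linear subspace of the finite-dimensional space $\operatorname{Im}\lambda$, hence all of it. ∎

**3.2. Theorem.** *Let $f:X\to S$ be a nonconstant morphism of smooth connected affine varieties, with $\dim S=1$ and $n\ge2$. Put $G_f=\Gamma(S,\mathcal H^0f_+\mathcal O_X)$, and let $\overline G{}_f^{(0)}$ be the image of $\Gamma(X,\Omega_X^n\otimes f^*\omega_S^\vee)$. Then (0.2) and (0.3) hold over $\Gamma(S,\mathcal O_S)$.*

*Proof.* The module $G_f/\overline G{}_f^{(0),>0}$ is supported on finitely many points, and its stalks do not change on tensoring with $R$. So we may work at one point $s$, as in (1.1). We omit the index $n-1$.

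Since $X_s$ is affine of dimension $n-1$, we have $H^n(X_s,\mathbb C)=0$. By (1.1.1), the map
$$r':G_{\rm loc}\to\bigoplus_ZG_Z$$
is surjective. Its kernel is the image of $H^{n-1}(X_s,R\,df)$. This lies in $\Lambda_{\rm an}$, because $R\,df\subset\mathcal A^{\rm an}$.

We claim that $r'(\Lambda_{\rm an})=\bigoplus_ZG_Z^{(0)}$. By (3.1), $\Lambda_{\rm an}$ is generated by algebraic $n$-forms, which gives one inclusion. For the other, note that $\mathcal A^{\rm an}/R\,df$ is acyclic outside $\operatorname{Sing}f$. So a holomorphic $n$-form near one component $Z$ defines a class in
$$H^{n-1}(Z,\mathcal A^{\rm an}/R\,df)\subset H^{n-1}(X_s,\mathcal A^{\rm an}/R\,df).$$
This class lifts to $H^{n-1}\Gamma_{\rm loc}(\mathcal A)$, again because $H^n(X_s,\mathbb C)=0$. The claim follows.

By (2.4.1) and (3.1), the $D$-linear map $r'r:G\to\bigoplus_ZG_Z$ is therefore surjective, and $\overline B$ is the inverse image of $\bigoplus_ZG_Z^{(0)}$. This gives the middle row of (0.3), and hence (0.2).

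We have $G_Z^{(0)}\subset G_Z^{>0}$ by the claim. The top row is exact because $V^{>0}$ is exact. The bottom row and the two right columns are exact by (1.2)(a) and (1.3). The left column is (2.4.2). ∎

**3.3.** *Remark.* By (0.3), $t-c$ has finite-dimensional cokernel on $\overline G{}_f^{(0)}$. On the other hand, $G_f^{(0)}$ maps onto $\Omega^n/df\wedge\Omega^{n-1}$. So $G_f^{(0)}\to G_f$ is never injective if $\dim\operatorname{Sing}f>0$. This is why (0.2) and (0.3) concern the image.

**3.4.** *Proof of Corollary (0.5).* The first assertion is deduced as in [6, 3.4]. For a basis of $G_f^{>0}$, the square of the period determinant is single-valued and of moderate growth, hence rational. Its order at $c$ is twice the trace of the residue. The residue eigenvalues in $(-1,0)$ are symmetric about $-1/2$, since the monodromy is real. So this order is $-\varepsilon_c$. By the top row of (0.3), passing to $\overline G{}_f^{(0),>0}$ adds $2\iota_c$.

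Now let $n=2$. We may assume $c=0$. By the proof of (3.2),
$$\iota_0=\dim G^{1,>0}_{\rm loc}/\Lambda^1_{\rm an}.$$
Following [1, 2.3], take an embedded resolution $\pi:X'\to X$ of $C=(X_0)_{\rm red}$, and put $C'=\pi^{-1}(C)_{\rm red}$. We use primes for the objects attached to $f\pi$.

In the normal crossing case, the cohomology sheaves of $\mathcal A'^{\,\rm an}$ along $C'$ are the Deligne lattices of those of $\mathcal K'^{\,\rm an}$ [1, Prop. 2.2]. By (1.2)(c), we get $H^1\Gamma_{\rm loc}(\mathcal A')=G'^{\,1,>0}_{\rm loc}$. The map $\pi^*$ is bijective on the nearby cohomology, so it identifies this module with $G^{1,>0}_{\rm loc}$.

If $g$ is a local equation of $C$, the form $g\,df/f$ is holomorphic and has isolated zeros. So near $C$,
$$\mathcal A^0=\mathcal O_X(-C)\,df/f,\qquad\mathcal A^1=\Omega^2_X,$$
and likewise on $X'$. We have $\mathbf R\pi_*\Omega^2_{X'}=\Omega^2_X$ and $\pi_*\mathcal O_{X'}(-C')=\mathcal O_X(-C)$. Hence the cone of $\mathcal A\to\mathbf R\pi_*\mathcal A'$ is the sheaf
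$$\mathbf R^1\pi_*\mathcal O_{X'}(-C')=\pi_*\mathcal O_{C'}/\mathcal O_C,$$
placed in degree $1$.

Since $X_0$ has a basis of Stein neighborhoods [17], $H^2\Gamma_{\rm loc}(\mathcal A)=0$. So $\iota_0$ is the length of this sheaf. Finally, $(\pi_*\mathcal O_{C'})_x$ consists of the functions on the $n_x$ normalized branches that take a common value over $x$. The length at $x$ is therefore $\delta_x-(n_x-1)$. ∎

**3.5.** *A residue map.* The examples use a form of Dwork's substitution, cf. [5]. Let
$$f=g(x)+y\,h(w,x,y)+y^mz,$$
where $w$ and $x$ are sets of variables and $g,h$ are polynomials. Put $H_g=\mathbb C[x]/\sum_i(\partial_{x_i}-\partial g/\partial x_i)\mathbb C[x]$. For $c_k\in\mathbb C[w,x,y]$, define
$$\operatorname{Res}\Bigl(\sum_kc_kz^k\Bigr)=\operatorname{res}_{y=0}\Bigl(\sum_kk!\,c_k\,y^{-m(k+1)}e^{-yh}\,dy\Bigr)\in\mathbb C[w]\otimes H_g .$$
Evaluating on $c_kz^k$ shows that
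$$\operatorname{Res}\circ(\xi-\xi f)=\begin{cases}0&\text{for }\xi=\partial_{x_i},\ \partial_y,\ \partial_z,\\ \xi\circ\operatorname{Res}&\text{for }\xi=\partial_{w_i}.\end{cases}\tag{3.5.1}$$
In particular, if there are no variables $w$, then $\operatorname{Res}$ induces a linear map $G_f\to H_g$ on setting $\partial_t=1$.

**3.6.** *Examples.* (i) $f=(xy-1)^2$. Along $Z=\{xy=1\}$, the Gauss–Manin systems of the germs of $f$ vanish in top degree. But $E_Z=H^1(\mathbb C^*,\mathbb C)\ne0$, so $G_Z/G_Z^{(0)}\ne0$. Thus $Z$ cannot be replaced by its points in (0.2).

(ii) $f=x^2+x^3y$. This map is a fibration over $\mathbb C^*$ with connected fibers. So for $c=0$ the source of $\sigma^0$ is $H^1(\mathbb C^2,X_1)=0$. Its target has dimension $1$, since $\operatorname{Sing}f$ is the line $x=0$, along which $f$ is locally the square of a coordinate. By (0.4), the kernel of $G_f^{(0)}\to G_f$ contains $\mathbb C[t,t^{-1}]/\mathbb C[t]$.

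(iii) $f_\lambda=x^4+\lambda x^2y^2+y^3z$. Let $\chi$ be a smooth function of $|y/x|$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty]$. For small $\lambda$, put
$$\Phi(x,y,z)=\bigl(x(1+\lambda\chi y^2/x^2)^{1/4},\ y,\ z+\lambda(1-\chi)x^2/y\bigr).$$
The map $\Phi-\mathrm{id}$ depends only on $(x,y)$, is homogeneous of degree $1$, and has Lipschitz constant $O(|\lambda|)$. So $\Phi$ is a homeomorphism of $\mathbb C^3$, and $f_0\circ\Phi=f_\lambda$.

Give the variables and their differentials degree $1$, and $\partial_t$ degree $-4$. Then $G_{f_\lambda}=\bigoplus_kG_k$, with $\partial_tt=k/4$ on $G_k$. By the join formula for $f_0$, we have for $k>0$ that $\dim G_k=1$ if $4\nmid k$, and $G_k=0$ otherwise. We now check which $G_k$ are generated by forms.

- For $k\ge5$ and $4\nmid k$, the form $x^{k-5}y^2\,dx\,dy\,dz$ generates $G_k$, since its residue $x^{k-5}$ is nonzero in $H_{x^4}$.
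- There are no $3$-forms of degree $1$ or $2$.
- In degree $3$, the form $dx\,dy\,dz$ has residue $-\lambda x^2$, so it generates $G_3$ if $\lambda\ne0$. For $\lambda=0$ its class vanishes, because $y\partial_y-3z\partial_z$ kills $f_0$ and has divergence $-2$.

Hence $\iota_0=3$ for $\lambda=0$, and $\iota_0=2$ for $\lambda\ne0$. The squared determinants in (0.5) are constant multiples of $t^3$ and $t$ respectively, although the polynomials are topologically equivalent.

**3.7. Proposition.** *There are a polynomial $f$ and a degree $j<n-1$ such that $\overline B{}^j\ne r^{-1}(\Lambda^j_{\rm an})$ at $s=0$.*

*Proof.* We start from a variety which is Stein but not affine, and encode it in a polynomial.

*Step 1.* Let $Y_0$ be the universal vector extension of an elliptic curve. This is Serre's example [8, VI.3.2]: it is a two-dimensional algebraic group with $\Gamma(Y_0,\mathcal O)=\mathbb C$ and $Y_0^{\rm an}\simeq(\mathbb C^*)^2$. Let $\mathcal E$ be a very ample line bundle on $Y_0$, and let $Y$ be the $\mathbb G_m$-bundle $\operatorname{Spec}\bigoplus_{k\in\mathbb Z}\mathcal E^k$.

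Three general sections of $\mathcal E$ give algebraically independent functions $a_1,a_2,a_3$ of weight $1$ on $Y$, without common zero. The negative powers of $\mathcal E$ have no nonzero sections, and $\Omega_Y^3$ has an invariant generator. A form of top degree and nonzero weight is exact, by Cartan's formula. Therefore
$$[a_i\beta]=0\ \text{ in }H^3(Y,\mathbb C)\quad\text{for all $i$ and every algebraic $3$-form }\beta .\tag{3.7.1}$$

On the other hand, $Y^{\rm an}$ is Stein, and is homotopy equivalent to a closed orientable $3$-manifold. So it carries a holomorphic $3$-form with nonzero class. By Theorem B, this form can be written as $\sum a_i\beta_i$. Hence
$$[a_i\beta]\ne0\quad\text{for some $i$ and some holomorphic $3$-form }\beta .\tag{3.7.2}$$

*Step 2.* By [9], there is an affine space bundle over $Y$ with affine total space. Over this space take a vector bundle whose sum with the tangent bundle is trivial. We obtain a smooth surjective homotopy equivalence $p:Y'\to Y$ with connected fibers, where $Y'$ is affine with trivial tangent bundle.

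The conormal bundle of $Y'$ in a large affine space is free. So its ideal is generated by a regular sequence on a principal open neighborhood of $Y'$. Adding one variable, we may assume that $Y'\subset\mathbb A^M$ has codimension $l$ and ideal $(q_1,\dots,q_l)$. Extend the $a_i\circ p$ to polynomials $\tilde a_i(w)$ on $\mathbb A^M$, and put
$$h=x_3x_4+\tilde a_1x_1x_2+\tilde a_2x_1x_3+\tilde a_3x_2x_3,\qquad g=\sum_{i=1}^4x_i^3,$$
$$f=g+yh+y^2z+\sum_{i=1}^lv_iq_i(w),\qquad j=8+2l .$$
Then $j<n-1$, because $\dim Y'>3$.

Give $w$ degree $0$, the variables $x,y,z$ degree $1$, $v$ degree $3$, and $\partial_t$ degree $-3$. Differentials have the degree of their variables. Then $f$ is homogeneous of degree $3$. By the contraction property of conic sheaves [12, 3.7.5], the source and the target of each $\rho^i$ both restrict isomorphically to $H^i(\mathbb A^M\times0,\psi_f\mathbb C)$. So $\mathbf M=0$ by (1.4), and $r$ is bijective. It remains to show that $r(\overline B{}^j)\ne\Lambda^j_{\rm an}$.

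*Step 3.* Let
$$\mathcal H=\mathcal O[1/q_1\cdots q_l]\Big/\sum_i\mathcal O\Bigl[1/\prod_{k\ne i}q_k\Bigr]$$
be the local cohomology sheaf of $Y'$ in $\mathbb A^M$. Its de Rham complex is quasi-isomorphic to the subcomplex $(dq/q)\wedge\Omega_{Y'}^\bullet$, where $dq/q=\bigwedge_idq_i/q_i$.

Given a section of $\mathcal K^{\rm an}|_{Y'\times0}$, take its component of degree $6+3l$, put $\partial_t=1$, and extract the coefficient of $dx\,dy\,dz\,dv$. Then apply $\operatorname{Res}$, and replace $v^\nu$ by $\prod_i\nu_i!\,q_i^{-\nu_i-1}$. This last substitution kills the image of $\partial_{v_i}-q_i$, and turns $\xi-\sum v_i\,\xi q_i$ into $\xi$ for $\xi=\partial_{w_k}$. By (3.5.1), we thus have a morphism of complexes, up to shift, to the analytic de Rham complex of $\mathcal H\otimes H_g$. It kills $\mathcal T$ and $f\Omega_X^{\bullet,\rm an}$, and induces
$$\theta:G^j_{\rm loc}\to H^3(Y',\mathbb C)\otimes H_g .$$
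The squarefree monomials form a basis of $H_g$. Let $\theta_1,\theta_2,\theta_3$ be the coefficients in $\theta$ of $x_1x_2$, $x_1x_3$, $x_2x_3$.

*Step 4.* We show that the $\theta_i$ vanish on $r(\overline B{}^j)$. Since multiples of $f$ are killed, it suffices to consider a closed polynomial $(j+1)$-form $\omega$ with $df\wedge\omega=0$. As $\operatorname{Res}(1)=-h$, its image is a cocycle
$$(\gamma/q_1\cdots q_l)\otimes h,$$
where $\gamma$ is a polynomial $(l+3)$-form on $\mathbb A^M$.

The coefficient of $x_3x_4$ is closed. Looking at the double poles of its differential, we get $dq_i\wedge\gamma\equiv0$ modulo $(q_1,\dots,q_l)$. So $\gamma/q_1\cdots q_l=(dq/q)\wedge\gamma'$, with $\gamma'$ a closed algebraic $3$-form on $Y'$. The other coefficients give $p^*da_i\wedge\gamma'=0$ for $i=1,2,3$. Hence $\gamma'$ is a section of $p^*\Omega^3_Y$. Being closed, it is the pull-back of an algebraic form on $Y$. So $\theta_i(\omega)=0$ by (3.7.1).

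*Step 5.* By [7], $p$ extends to a holomorphic map $\tau:U\to Y$ on a Stein neighborhood $U$ of $Y'$ in $\mathbb C^M$. On $U$, the functions $\tilde a_i-a_i\circ\tau$ lie in the ideal generated by the $q_k$. So there are functions $v'_k=v_k+y\,h_k(w,x)$, with $h_k$ a quadratic form in $x$, such that
$$f=g+yh'+y^2z+\sum_kv'_kq_k,$$
where $h'$ is obtained from $h$ by replacing $\tilde a_i$ with $a_i\circ\tau$. Thus, near $\operatorname{Sing}f$, the function $f$ factors through the map $(\tau,q,x,y,z,v')$ to $Y\times\mathbb A^{6+2l}$.

Take $\beta$ and $i$ as in (3.7.2), and put
$$\omega=\tau^*\beta\wedge dq\wedge dx\wedge dy\wedge dz\wedge dv'.$$
This is the pull-back of a form of top degree, so it is closed and $df\wedge\omega=0$. It defines a class in $H^j(X_0,\mathcal A^{\rm an}/R\,df)$, which lifts to $H^j\Gamma_{\rm loc}(\mathcal A)$ because $X_0$ is contractible. On the resulting element of $\Lambda^j_{\rm an}$, the map $\theta_i$ takes the value $\pm p^*[a_i\beta]\ne0$. By Step 4, this element does not belong to $r(\overline B{}^j)$. ∎
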